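\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\cT}{\mathbf{T}_I}
\newcommand{\cG}{\mathbf{G}_I}
\newcommand{\cSet}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sh}[1]{\mathrm{Sh}(#1^{\op},J_{\mathrm{at}})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\colim}{colim}

\title{Finite Presentability of Atomic Toposes via Minimal Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marquès gave four conditions on an atomic site under which its topos of sheaves is locally finitely presentable, and deduced that such a topos can be non-degenerate and have no points. We give a short proof of his theorem by checking, one element at a time, that a filtered colimit of sheaves is a sheaf. The proof does not mention atoms and does not need the site to be subcanonical. We recover his presentation of the atoms, their co-well-foundedness, and the application to the Malitz--Gregory topos. We also give a pointless example, built from finite graphs, whose local finite presentability needs no criterion at all.
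\end{abstract}

Di~Liberti and Rogers \cite{DR} asked whether local finite presentability forces a topos to have enough points. Marquès \cite{Mar} showed that it does not. His main theorem says that four conditions (C1)--(C4) on a category $\cC$ make the atomic topos $\Sh{\cC}$ locally finitely presentable, and he verifies them for the pointless Malitz--Gregory topos of \cite[Sec.~5]{Mak}. The purpose of this note is to simplify the proof.

The argument of \cite{Mar} has four stages. Coequalizers of representable atoms are computed by iterating pushouts. This is used to classify the atoms. The classification shows that chains of atoms stabilize. Finally, stabilization gives finite presentability, through the reduction of filtered colimits to colimits of chains. We replace all four stages by a direct verification of the sheaf condition.

The idea can be seen in the Schanuel topos of nominal sets. The sheaf condition asks that an element $x$ descend whenever it satisfies a certain family of equations $u\cdot x=v\cdot x$. This family is infinite, so in a filtered colimit there is at first no reason for all the equations to hold at a single stage. Take for $x$ the unordered pair $\{a,b\}$, however. Two renamings have the same effect on $x$ exactly when they agree on $a$ and $b$ up to a swap. All the equations satisfied by $x$ therefore follow from one, namely that the swap fixes $x$. In general, they follow from one equation for each generator of a stabilizer, and finitely many equations do hold at a single stage.

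We recall the standard facts we need in §\ref{sec:colim}. The criterion is proved in §\ref{subsec:proof}, and the statements about atoms are derived from it in §\ref{subsec:atoms}. We apply it to the Malitz--Gregory topos in §\ref{sec:MG}. The second counter-example is in §\ref{sec:graphs}, which depends only on §\ref{sec:colim}.

\paragraph{Earlier work}
Apart from the removal of subcanonicity, the results of §\ref{sec:crit} and §\ref{sec:MG} are due to Marquès, as is the site of labeled trees. Lemma~\ref{lem:support} is the least-support argument familiar from nominal sets \cite{Pit}; see also \cite{FM}. It occurs in this generality inside a proof in \cite[§2.3]{Mar}, where it serves a separate result on when all pullback-preserving functors are sheaves. What we add is its application to a filtered colimit that is not yet known to be a sheaf. Our comparisons and section numbers refer to the arXiv version of \cite{Mar}, which is the version we have consulted.

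\paragraph{Notations}
Toposes are Grothendieck toposes and $\cC$ is an essentially small category. The composite of $f:A\to B$ and $g:B\to C$ is written $gf$. For $F:\cC\to\cSet$ and $x\in F(A)$, we write $f\cdot x$ for $F(f)(x)$, and $\Stab(x)$ for the group of those $\sigma\in\Aut(A)$ with $\sigma\cdot x=x$.

\section{Filtered colimits of sheaves and finite presentability}
\label{sec:colim}

Suppose that $\cC$ has \emph{amalgamation}: every span can be completed to a commutative square. This is the condition for the non-empty sieves to form a topology $J_{\mathrm{at}}$ on $\cC^\op$. Given $F:\cC\to\cSet$ and $f:A\to B$, call $x\in F(B)$ \emph{$f$-matching} if $u\cdot x=v\cdot x$ for all $u,v:B\rightrightarrows X$ with $uf=vf$. By \cite[III.4, Lemma~2]{MM}, $F$ is a sheaf if and only if, for every $f$,
\begin{center}
$F(f)$ is injective and its image contains every $f$-matching element.
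\end{center}
The topos $\Sh{\cC}$ is atomic \cite{BD}: each sheaf is a coproduct of \emph{atoms}, that is, of non-empty sheaves without proper non-empty subsheaves. We write $y(A)$ for the sheafification of $\Hom(A,-)$, so that $\Hom(y(A),F)\cong F(A)$ for every sheaf $F$.

\begin{lem}\label{lem:lfp}
If every pointwise filtered colimit of sheaves is a sheaf, then each $y(A)$ is finitely presentable and $\Sh{\cC}$ is locally finitely presentable.
\end{lem}

\begin{proof}
By hypothesis, the evaluation functors $\Hom(y(A),-)$ preserve filtered colimits. They are jointly faithful and jointly conservative, so the $y(A)$ form a strong generator of finitely presentable objects. A cocomplete category with such a generator is locally finitely presentable \cite[Thm.~1.11]{AR}.
\end{proof}

The next lemma is needed only for the examples.

\begin{lem}\label{lem:points}
Suppose that $\cC$ has an initial object $O$. Then $\Sh{\cC}$ is non-degenerate and connected. If it has a point, there is a filtered diagram $(X_j)_j$ in $\cC$ such that every object of $\cC$ maps to some $X_j$.
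\end{lem}

\begin{proof}
A non-empty subsheaf of the terminal sheaf has an element over $O$ by the sheaf condition, and hence over every object. So the terminal sheaf is an atom, which is the first claim.

By Diaconescu's theorem \cite[VII.5--6]{MM}, a point corresponds to a functor $M:\cC^\op\to\cSet$ which is a filtered colimit $\colim_j\Hom(-,X_j)$ and sends all arrows to surjections. Since $M(O)$ is non-empty, so is every $M(B)$.
\end{proof}

\section{The well-foundedness criterion}
\label{sec:crit}

The conditions of \cite[§2]{Mar} are the following.
\begin{itemize}
\item[(C1)] The functor $y:\cC^\op\to\Sh{\cC}$ is fully faithful and its values are atoms.
\item[(C2)] $\cC$ has pullbacks, and $y$ takes them to pushouts.
\item[(C3)] $\cC$ is well-founded: in any sequence $\cdots\to A_2\to A_1\to A_0$, all but finitely many arrows are invertible.
\item[(C4)] Each group $\Aut(A)$ is Noetherian: its subgroups are finitely generated.
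\end{itemize}
Condition (C1) includes amalgamation \cite[Sec.~7(3)]{BD}, and we use nothing else from it. Since $\Hom(y(A),F)\cong F(A)$, condition (C2) says that $\cC$ has pullbacks and that every sheaf preserves them.

\subsection{Proof of the criterion}
\label{subsec:proof}

\begin{lem}\label{lem:support}
Suppose that $\cC$ has pullbacks and satisfies \textup{(C3)}, and let $F:\cC\to\cSet$ preserve pullbacks. Every $x\in F(B)$ can be written $x=g\cdot s$, with $g:S\to B$ and $s\in F(S)$, in such a way that for all $u,v:S\rightrightarrows X$,
\[ u\cdot s=v\cdot s \iff v=u\sigma \text{ for some }\sigma\in\Stab(s). \]
\end{lem}

\begin{proof}
Call an element \emph{minimal} if it is not of the form $p\cdot t$ with $p$ non-invertible. If $x$ is not minimal, write it in that form and start again with $t$. By (C3) this process ends, giving $x=g\cdot s$ with $s$ minimal.

Suppose that $u\cdot s=v\cdot s$, and let $p,q:P\rightrightarrows S$ be the pullback of $u$ and $v$, with $up=vq$. Since $F$ preserves it, there is $t\in F(P)$ with $p\cdot t=s=q\cdot t$. By minimality, $p$ and $q$ are invertible. Then $\sigma=pq^{-1}$ fixes $s$ and $v=u\sigma$. The converse implication is clear.
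\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\cC$ has amalgamation and satisfies \textup{(C2)}, \textup{(C3)} and \textup{(C4)}. Then every pointwise filtered colimit of sheaves is a sheaf, and $\Sh{\cC}$ is locally finitely presentable.
\end{thm}

\begin{proof}
Let $F=\colim_iF_i$ be a pointwise filtered colimit of sheaves. Filtered colimits of sets commute with finite limits, so $F$ preserves pullbacks and sends all arrows to injections. Let $f:A\to B$ and let $x\in F(B)$ be $f$-matching. We must show that $x$ is in the image of $F(f)$.

Write $x=g\cdot s$ as in Lemma~\ref{lem:support}. By (C4), $\Stab(s)$ has finitely many generators $\sigma_1,\dots,\sigma_n$. Since the colimit is filtered, $s$ has a representative $s_i\in F_i(S)$ which satisfies the $n$ equations $\sigma_k\cdot s_i=s_i$. It is then fixed by all of $\Stab(s)$.

The representative $x_i=g\cdot s_i$ of $x$ is $f$-matching. Indeed, if $uf=vf$, then $ug\cdot s=vg\cdot s$, so $vg=ug\sigma$ for some $\sigma\in\Stab(s)$, and
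\[ v\cdot x_i=ug\sigma\cdot s_i=ug\cdot s_i=u\cdot x_i. \]
As $F_i$ is a sheaf, $x_i$ is in the image of $F_i(f)$, so $x$ is in the image of $F(f)$. Thus $F$ is a sheaf, and Lemma~\ref{lem:lfp} applies.
\end{proof}

\subsection{The atoms}
\label{subsec:atoms}

The facts about atoms which lead to the theorem in \cite{Mar} are now consequences.

\begin{cor}\label{cor:atoms}
Suppose that $\cC$ has amalgamation and satisfies \textup{(C2)} and \textup{(C3)}.
\begin{enumerate}
\item Every morphism from $y(B)$ to an atom $a$ factors as $y(B)\to y(S)\to y(S)/G\cong a$, for some arrow $S\to B$ and some subgroup $G\subseteq\Aut(S)$. In particular, every atom has the form $y(S)/G$.
\item If \textup{(C4)} also holds, the finitely presentable sheaves are exactly the finite coproducts of atoms. Moreover, the category of atoms is co-well-founded: in any chain of atoms, the arrows are invertible from some index on.
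\end{enumerate}
\end{cor}

\begin{proof}
(1) The morphism is an element $x\in a(B)$. Write $x=g\cdot s$ as in Lemma~\ref{lem:support} and let $G=\Stab(s)$. The lemma says that $u\mapsto u\cdot s$ induces a monomorphism of presheaves $\Hom(S,-)/G\to a$. Sheafifying, we see that $y(S)/G$ is a non-empty subsheaf of $a$, hence all of $a$.

(2) As $G$ is finitely generated, $y(S)/G$ is a finite colimit of copies of $y(S)$. Finitely presentable objects are closed under finite colimits, so by Theorem~\ref{thm:main} and Lemma~\ref{lem:lfp} they include the finite coproducts of atoms. Conversely, any sheaf is a directed union of such coproducts, and it equals one of them if it is finitely presentable.

Let $(a_i)_i$ be a chain of atoms with colimit $a$. Morphisms between atoms are epic, so $a$ is a quotient of each $a_i$. It is therefore an atom, and so is finitely presentable. Hence $a_i\to a$ has a section for all large $i$. This section is epic, being a morphism between atoms, so $a_i\to a$ is invertible for all large $i$.
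\end{proof}

\section{The Malitz--Gregory topos}
\label{sec:MG}

We follow the plan of \cite[§3]{Mar}, with some savings. We do not need to show that embeddings of trees are regular monomorphisms, to identify the ind-objects, or to reformulate (C2) in terms of zigzags.

\subsection{The site of labeled trees}

By a \emph{tree} we mean a rooted tree whose nodes have finite depth and have either zero or two (unordered) children. An \emph{embedding} is an injection preserving the root and the child relation. It is an isomorphism onto a \emph{subtree}, that is, a subset containing the root and closed under parents and siblings. A \emph{branch} is an infinite path starting at the root. A node other than the root is \emph{stray} if its parent is on no branch. A tree is \emph{finitary} if it has finitely many branches and finitely many stray nodes.

Fix a set $I$ with $|I|>2^{\aleph_0}$. The objects of $\cT$ are the finitary trees with a label in $I$ on each branch, and the arrows are the label-preserving embeddings. The one-node tree is initial. The \emph{Malitz--Gregory topos} is $\Sh{\cT}$. We will use three observations.
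\begin{itemize}
\item[(T1)] A map which preserves the root and the child relation, and which separates siblings, is an embedding. This follows by induction on depth.
\item[(T2)] If $X$ and $Y$ are subtrees, each branch and each pair of siblings of $X\cup Y$ lies in $X$ or in $Y$. In particular, $X\cup Y$ is finitary if $X$ and $Y$ are.
\item[(T3)] A subtree $Y$ of a finitary tree $X$ is finitary. Indeed, a stray node of $Y$ is either stray in $X$ or has its parent on a branch of $X$ not contained in $Y$, and such a branch meets $Y$ in a finite set.
\end{itemize}

\begin{lem}\label{lem:amalg}
The category $\cT$ has amalgamation.
\end{lem}

\begin{proof}
Let $X$ be a common labeled subtree of $A$ and $B$. Working level by level, embed $X$ in the tree $W$ of finite binary words, and extend this embedding to $A$ and to $B$. We identify the three trees with their images. For $t\in2^\omega$, let $\tau_t$ be the automorphism of $W$ which fixes $X$ and sends $\ell w$ to $\ell(w+t)$ for every leaf $\ell$ of $X$. Here $w+t$ is the bitwise sum, modulo $2$, of $w$ and the prefix of $t$ of the same length.

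A branch $b$ not contained in $X$ passes through a leaf of $X$, so $t\mapsto\tau_t(b)$ is injective. As $A$ and $B$ have finitely many branches, we can choose $t$ so that all the common branches of $A$ and $\tau_t(B)$ lie in $X$, where the labels agree. By (T2), $A\cup\tau_t(B)$ is then an object of $\cT$, and it amalgamates $A$ and $B$ over $X$.
\end{proof}

\begin{prop}\label{prop:nopoints}
The Malitz--Gregory topos has no points.
\end{prop}

\begin{proof}
Suppose it has one. Take $(X_j)_j$ as in Lemma~\ref{lem:points} and let $T$ be the colimit of the underlying trees. Each $X_j$ embeds in $T$, and $T$ is a tree, so it is countable. Every label occurs in some finitary tree, hence in some $X_j$. Two branches with different labels have different images in $T$, as one sees by mapping them into a common $X_k$. So the countable tree $T$ has more than $2^{\aleph_0}$ branches, which is impossible.
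\end{proof}

\subsection{Applying the criterion}

\begin{lem}\label{lem:trees}
The category $\cT$ satisfies \textup{(C2)}, \textup{(C3)} and \textup{(C4)}.
\end{lem}

\begin{proof}
(C2) By (T3), pullbacks exist and are given by intersections of subtrees $X,Y\subseteq Z$. Let $F$ be a sheaf. It sends arrows to injections, so we regard its values on subtrees of $Z$ as subsets of $F(Z)$. We must show that each $z\in F(X)\cap F(Y)$ belongs to $F(X\cap Y)$. Let $u,v:X\cup Y\rightrightarrows A$ agree on $X\cap Y$. By (T1) and (T2), the map $w$ equal to $u$ on $X$ and to $v$ on $Y$ is an arrow of $\cT$. We have $u\cdot z=w\cdot z$ because $z\in F(X)$, and $w\cdot z=v\cdot z$ because $z\in F(Y)$. So $z$ is matching for $X\cap Y\subseteq X\cup Y$, and $z\in F(X\cap Y)$.

(C3) In a decreasing sequence of finitary subtrees $X_0\supseteq X_1\supseteq\cdots$, the set of branches is constant from some index $N$ on. After that, only stray nodes of $X_N$ can be removed, and there are finitely many of them.

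(C4) An automorphism permutes the branches and the stray nodes, and it is the identity if it fixes each of them. So the automorphism groups are finite.
\end{proof}

Together with Theorem~\ref{thm:main} and Lemma~\ref{lem:points}, this gives the counter-example of \cite{Mar}.

\begin{cor}\label{cor:MG}
The Malitz--Gregory topos is non-degenerate, connected, atomic and locally finitely presentable, and it has no points.
\end{cor}

\section{A counter-example from finite graphs}
\label{sec:graphs}

To answer the question of \cite{DR} alone, one can bypass both the criterion and the trees, by choosing a site whose sheaf condition is a finite limit. Finite complete graphs with countably many edge colors and no monochromatic triangle appear in \cite{Gre} and \cite[§5.4]{BK}, and the latter notes that the Erdős--Rado theorem bounds the size of their infinite analogues. We forbid monochromatic copies of $K_4$ instead, and we add too many labels, as in the Malitz--Gregory example.

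Let again $|I|>2^{\aleph_0}$. An object of $\cG$ is a finite complete graph, with vertices labeled in $I$ and edges colored in $\mathbb N$, which has no monochromatic $K_4$. The arrows are the injections preserving labels and colors. The empty graph is initial.

Given inclusions $X\supseteq A\subseteq B$ and a color $c$, let $X+_cB$ be obtained by gluing $X$ and $B$ along $A$ and giving the color $c$ to all edges between $X\setminus A$ and $B\setminus A$.
\begin{itemize}
\item[$(*)$] If $B$ has no edge of color $c$ and $X$ has no triangle of color $c$, then $X+_cB$ is an object of $\cG$.
\end{itemize}
Indeed, a monochromatic $K_4$ would lie neither in $X$ nor in $B$, so its color would be $c$. At most one of its vertices would then be in $B$, and three others would form a triangle of color $c$ in $X$. Taking for $c$ a color used in neither graph, we see that $\cG$ has amalgamation.

\begin{lem}\label{lem:equalizer}
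For each inclusion $A\subseteq B$ in $\cG$, choose a color $c$ not used in $B$, and let $\alpha,\beta:B\rightrightarrows B+_cB$ be the two inclusions. A functor $F:\cG\to\cSet$ is a sheaf if and only if all the diagrams
\[ F(A)\to F(B)\rightrightarrows F(B+_cB) \]
are equalizers.
\end{lem}

\begin{proof}
Every arrow is an inclusion up to isomorphism, so under either condition $F$ sends arrows to injections. A matching element $x\in F(B)$ satisfies $\alpha\cdot x=\beta\cdot x$, and it suffices to prove the converse.

Suppose that $\alpha\cdot x=\beta\cdot x$, and let $u,v:B\rightrightarrows X$ agree on $A$. To prove $u\cdot x=v\cdot x$, we may assume that $X=u(B)\cup v(B)$. Among any three vertices of $X$, two lie in the same copy of $B$, so $X$ has no triangle of color $c$. By $(*)$, we can glue along $u(A)=v(A)$ to get an object $X+_cB$, with inclusions $j$ of $X$ and $w$ of $B$. There is an arrow $k:B+_cB\to X+_cB$ with $k\alpha=ju$ and $k\beta=w$, so $ju\cdot x=w\cdot x$. In the same way, $jv\cdot x=w\cdot x$. Since $F(j)$ is injective, $u\cdot x=v\cdot x$.
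\end{proof}

\begin{thm}\label{thm:graphs}
The atomic topos $\Sh{\cG}$ is non-degenerate, connected and locally finitely presentable, and it has no points.
\end{thm}

\begin{proof}
Filtered colimits of sets commute with equalizers, so the first three properties follow from Lemmas~\ref{lem:lfp}, \ref{lem:points} and~\ref{lem:equalizer}.

Suppose that there is a point. The colimit of the diagram of Lemma~\ref{lem:points} is a complete graph $V$, with an edge coloring $\chi$ in $\mathbb N$ and no monochromatic $K_4$, in which every label occurs. So $|V|>2^{\aleph_0}$. This contradicts the Erdős--Rado theorem \cite{ER}, whose classical proof we recall in this case.

Well-order $V$ and let $x\in V$. Recursively, let $x_\xi$ be the least vertex, distinct from the earlier $x_\eta$, such that $\chi(x_\eta,x_\xi)=\chi(x_\eta,x)$ for all $\eta<\xi$. The vertex $x$ is a candidate until it is chosen, and we stop at the ordinal $\lambda$ with $x_\lambda=x$. The sequence $(\chi(x_\xi,x))_{\xi<\lambda}$ determines $x_\xi$ for all $\xi\le\lambda$, so it determines $x$. It takes no value three times, since the three vertices concerned would form a monochromatic $K_4$ with $x$. Hence $\lambda$ is countable. There are only $2^{\aleph_0}$ sequences in $\mathbb N$ of countable length, so $|V|\le2^{\aleph_0}$.
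\end{proof}

\section{Final remarks}

\begin{enumerate}
\item Each hypothesis of Theorem~\ref{thm:main} has one role. Condition (C3) provides a minimal element $s$, condition (C2) reduces the equations satisfied by $s$ to its stabilizer, and condition (C4) reduces the stabilizer to finitely many equations.
\item The reason for forbidding $K_4$ rather than triangles in §\ref{sec:graphs} is in the proof of Lemma~\ref{lem:equalizer}. The graph $u(B)\cup v(B)$ may have edges of color $c$, so attaching a third copy of $B$ may create triangles of that color.
\end{enumerate}

\end{document}
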